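\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{framed}

\DeclareMathOperator*{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ER}{\mathcal{E}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Rev}{\textsc{Rev}}
\newcommand{\BRev}{\textsc{BRev}}
\newcommand{\bal}{\mathsf{bal}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\DET}{\mathsf{DET}}
\newcommand{\Stat}{\mathsf{Stat}}
\newcommand{\Bun}{\mathsf{Bun}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{mechanism}{Mechanism}

\title{The price of determinism in dynamic mechanisms with ex-post IR}
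\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study how much revenue a seller loses by giving up lotteries in a dynamic
mechanism. Items are sold in stages to one buyer, whose values are independent
across stages, subject to ex-post individual rationality. Mirrokni, Paes Leme,
Tang and Zuo gave a randomized bank account mechanism that $3$-approximates the
optimal revenue and, for one item per stage, a deterministic one that
$5$-approximates it.

We show that a deterministic bank account mechanism, which only posts prices,
achieves a $3$-approximation for one item per stage. More precisely, the optimal
revenue is at most twice the best deterministic revenue plus the optimal static
revenue, and the factor $2$ is best possible. With several items per stage,
given a deterministic static mechanism that earns an $\alpha$ fraction of the
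optimal static revenue, we improve the ratio from $1/\alpha + 4$ to
$1/\alpha + 7/3$. Our mechanisms are computed in one backward pass over the
stages. Finally, we prove lower bounds of $9/4$ and $1/\alpha + 5/4$ for the two
settings. Thus no deterministic mechanism can match the $2$-approximation known
for simple randomized mechanisms.
\end{abstract}

\section{Introduction}

Sellers of online advertising meet the same buyers many times, and a mechanism
that links these sales can earn much more than a sequence of independent
auctions. The gap is unbounded even with two stages, independent values and
ex-post individual rationality (IR) \cite{pppr}. Mirrokni, Paes Leme, Tang and
Zuo \cite{mptz} showed that, for one buyer with independent stages, the link can
be a single number. In their {\em bank account mechanisms} (BAMs), the buyer
deposits some of his utility in an account, and the seller later spends the
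balance in exchange for better terms.

Optimal BAMs sell lotteries in general, and so do the simple approximations with
the best known ratios \cite{mptz,adh}. Lotteries are hard for a buyer to audit,
and in a static sale of one item they are never needed \cite{myerson}. It is
therefore natural to ask what a {\em deterministic} dynamic mechanism can earn.
Write $\OPT$ and $\DET$ for the optimal revenues of all mechanisms and of
deterministic ones, and $\Stat$ for the optimal revenue from treating the stages
separately. Earlier work leaves two issues open.

\medskip
{\bf \noindent The approximation ratio.} The proof of
\cite[Theorem 5.1]{mptz} gives $\OPT \leq 4\,\DET + \Stat$, by showing that one
of exponentially many candidates is good. This is a $5$-approximation for one
item per stage, while the randomized BAM of \cite[Theorem 4.5]{mptz} is a
$3$-approximation. We know of no later improvement of the deterministic bound.

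\medskip
{\bf \noindent The necessity of the loss.} With one item per stage, it was not
clear whether a substantial loss is unavoidable, particularly when $\Stat$ is
small compared to $\OPT$. This is the regime in which dynamic mechanisms matter
most.

\medskip
In the first part of this paper (Sections \ref{sec:ub} and \ref{sec:det}), we
construct better deterministic BAMs. Theorem \ref{thm:one} shows that, for one
item per stage,
\begin{align*}
  \OPT \leq 2\,\DET + \Stat,
\end{align*}
and that the best of three explicit posted-price BAMs is a $3$-approximation.
Theorem \ref{thm:many} allows any number of items per stage, at an extra cost of
one third of the static revenue from bundle pricing.

In the second part (Section \ref{sec:lb}), we prove lower bounds. Theorem
\ref{thm:lb} shows that the coefficient $2$ cannot be lowered, whatever the
coefficient of $\Stat$, and that $\OPT/\DET$ can approach $9/4$ with three stages
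and one item per stage. Theorem \ref{thm:lbmany} extends this to several items.
The table lists the resulting approximation ratios. In its last row, the seller
is given a deterministic static mechanism with revenue at least $\alpha\,\Stat$.
The first row is tight, while the exact constants in the other two remain open.

\begin{center}
\begin{tabular}{lccc}
  \hline
  Setting & \cite{mptz} & This paper & Lower bound \\
  \hline
  $\Stat/\OPT \to 0$ & $4 + o(1)$ & $2 + o(1)$ & $2$ \\
  One item per stage & $5$ & $3$ & $9/4$ \\
  Several items per stage & $1/\alpha + 4$ & $1/\alpha + 7/3$
    & $1/\alpha + 5/4$ \\
  \hline
\end{tabular}
\end{center}

As in \cite{mptz}, each stage of our mechanisms either deposits or spends. There
the roles are set by independent coins, so a given deposit and a given later
spend are both present with probability $1/4$. We instead build two mechanisms
with opposite roles, and let the one with more unused spending capacity deposit.
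Deposits are random and compete for the same capacity. We control this with a
piecewise quadratic potential, under which the loss is a second moment that a
static posted price can recover.

The closest other work is by Ashlagi, Daskalakis and Haghpanah \cite{adh}, who
give a simple $2$-approximation for one item per stage that uses fractional
allocations. Our $9/4$ bound shows that some use of lotteries is necessary for
that ratio. Both \cite{adh} and \cite{mptz} work with the buyer's promised
utility and give approximation schemes for the optimal randomized mechanism.
Later work studies randomized BAMs that do not know future distributions
\cite{nonclair}. The ratio $\OPT/\DET$ is unbounded if values may be correlated
across stages \cite{pppr}. It is also unbounded for a single stage with two
correlated items \cite{hn}, which is why $\alpha$ appears above.

\section{Setting}\label{sec:setting}

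We use the model of \cite{mptz}. At stage $t \in [T]$ the seller offers $k_t$
items to an additive buyer, who then learns his type $v_t \in \Real_+^{k_t}$. The
type is drawn from a known distribution $\F_t$, independently across stages.
Values within a stage may be correlated. Let $V_t = \One \cdot v_t$ be the value
of the grand bundle, and assume $\Val_t = \E[V_t] < \infty$. We write
$v_{(1,t)} = (v_1, \ldots, v_t)$, $y^+ = \max\{y, 0\}$, and $\I[\cdot]$ for an
indicator.

A {\em stage mechanism} $\langle x, p \rangle$ is a truthful single-shot
mechanism with $x(v) \in [0,1]^{k_t}$ and $p(\Zero) = 0$. Its utility function is
$u(v) = x(v) \cdot v - p(v)$. Truthfulness gives $u \geq 0$ and $p \geq 0$, and
clearly $p(v) + u(v) \leq \One \cdot v$. Let $\Rev_t$ be the supremum of
$\E[p(v_t)]$ over stage mechanisms, let
$\BRev_t = \max_{r \geq 0} r \Pr[V_t \geq r]$, and put
\begin{align*}
  \Stat = \sum_{t=1}^T \Rev_t, \qquad \Bun = \sum_{t=1}^T \BRev_t.
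\end{align*}
If $k_t = 1$, then $\Rev_t = \BRev_t$ \cite{myerson}. A {\em static} (or
history-independent) mechanism runs a fixed stage mechanism at each stage.

\subsection{Dynamic Mechanisms}

A direct mechanism $M$ consists of allocations $x_t(v_{(1,t)}) \in [0,1]^{k_t}$
and payments $p_t(v_{(1,t)}) \in \Real$. These are measurable, and payments are
integrable after every history. The mechanism is {\em incentive compatible} (IC)
if, after every history, truthful reporting maximizes the buyer's expected
utility from the current and later stages. It is {\em ex-post IR} if a truthful
buyer has non-negative total utility for every sequence of types. It is
{\em deterministic} if all allocations lie in $\{0,1\}^{k_t}$. We denote its
expected revenue by $\Rev(M)$. The suprema of $\Rev(M)$ over all IC and IR
mechanisms and over the deterministic ones are $\OPT$ and $\DET$.

Fix a mechanism and a truthful buyer. Let $g_t(v_{(1,t)})$ be his expected total
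utility over all $T$ stages, given $v_{(1,t)}$. Let $W_t(v_{(1,t-1)})$ be the
expected welfare of stages $t$ to $T$, given $v_{(1,t-1)}$, with $W_{T+1} = 0$.
Then $\Rev(M) = W_1 - g_0$. The following decomposition is from \cite{mptz,adh}.
Proofs of lemmas, including this one, are in Appendix \ref{app}.

\begin{lemma}\label{lem:dec}
  Fix an IC and IR mechanism and a history $h$ of length $t-1$, and let
  $a = g_t(h, \Zero)$. Then $a \geq 0$, and there is a stage mechanism
  $\langle x, p \rangle$ with $x = x_t(h, \cdot)$ and $g_t(h, v) = a + u(v)$.
  Moreover, $g_{t-1}(h) = a + \E[u(v_t)]$ and
  \begin{align}\label{eq:key}
    W_t(h) - g_{t-1}(h) = \E\big[p(v_t) + W_{t+1}(h, v_t)\big] - a.
  \end{align}
\end{lemma}

\subsection{Bank account mechanisms}

\begin{definition}[BAM \cite{mptz}]\label{def:bam}
  A BAM keeps a balance, starting at $\bal_1 = 0$. At stage $t$ with balance $b$,
  the seller takes a {\em spend} $s_t(b) \in [0, b]$ as revenue. She then runs a
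  stage mechanism that depends on $b$, with utility function
  $\hat u_t(b, \cdot)$. Finally, a {\em deposit}
  $d_t(b, v_t) \in [0, \hat u_t(b, v_t)]$ is made, and
  $\bal_{t+1} = b - s_t(b) + d_t(b, v_t)$. It is required that
  $\E[\hat u_t(b, v_t)] - s_t(b)$ does not depend on $b$.
\end{definition}

The buyer's payment at stage $t$ is the spend plus the payment in the stage
mechanism. Every BAM is IC and IR \cite[Lemmas 3.3 and 3.4]{mptz}. Indeed, the
last requirement makes the buyer's expected future utility independent of his
current report, and his total utility is at least $\bal_{T+1} \geq 0$. A static
mechanism is a BAM without deposits or spends.

\section{An upper bound on the optimal revenue}\label{sec:ub}

Suppose that later stages can turn at most $G$ units of the buyer's utility into
revenue. Then stage $t$ should be worth at most
\begin{align*}
  \rho_t(G) = \sup_{\langle x, p \rangle}
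    \E\big[p(v_t) + \min\{u(v_t), G\}\big],
\end{align*}
where the supremum is over stage mechanisms. The next lemma makes this precise.

\begin{lemma}\label{lem:ub}
  Let $G_1, \ldots, G_{T+1} \geq 0$ satisfy
  $G_t \geq G_{t+1} + \Val_t - \rho_t(G_{t+1})$ for all $t \in [T]$. Then
  \begin{align*}
    \OPT \leq \sum_{t=1}^T \rho_t(G_{t+1}).
  \end{align*}
\end{lemma}

One can read $G_t$ as a bound on the value in stages $t$ to $T$ that has not yet
been counted as revenue. Unlike \cite[Theorem 4.1]{mptz}, the lemma does not
bound payments and deposits separately. This matters, because a single
deterministic stage will collect both.

\section{Approximation via deterministic BAM}\label{sec:det}

\subsection{Two complementary BAMs}

We use two kinds of deterministic stages.
\begin{itemize}
  \item A {\em depositing stage with price $r$} spends nothing, offers the grand
        bundle at price $r$, and deposits the buyer's utility $(V_t - r)^+$.
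  \item A {\em spending stage} with balance $b$ spends $s = \min\{b, \Val_t\}$,
        offers the grand bundle at a price $r$ with $\E[(V_t - r)^+] = s$, and
        deposits nothing. For $s = 0$ we take $r = \infty$. Otherwise $r$ exists
        by continuity.
\end{itemize}
Both satisfy Definition \ref{def:bam}. With depositing price $0$, they are the
stages used in \cite[Section 5]{mptz}.

For $G > 0$ and $y \geq 0$, define
\begin{align*}
  \psi_G(y) = \min\{y, G\} - \frac{\min\{y, G\}^2}{2G},
\end{align*}
and let $\psi_0 = 0$. This function is non-decreasing and $1$-Lipschitz, and it
equals $G/2$ for $y \geq G$. We will show that a deposit $y$ is worth $\psi_G(y)$,
so the best depositing stage is worth
\begin{align}\label{eq:gamma}
  \gamma_t(G) = \max_{r \geq 0}
    \Big(r \Pr[V_t \geq r] + \E\big[\psi_G\big((V_t - r)^+\big)\big]\Big).
\end{align}
The maximum exists, since the objective is upper semicontinuous and vanishes as
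$r \to \infty$. Note that $\gamma_t(G) \geq \BRev_t$.

\begin{framed}
\begin{mechanism}[Complementary BAMs $B^0$ and $B^1$]\label{mech:pair}
  Start with counters $\lambda^0_{T+1} = \lambda^1_{T+1} = 0$, and always write
  $G_t = \lambda^0_t + \lambda^1_t$. For $t = T, \ldots, 1$:
  \begin{enumerate}
    \item Let $r_t$ attain $\gamma_t(G_{t+1})$, and let
          $m_t = \E\big[\min\{(V_t - r_t)^+, G_{t+1}\}\big]$.
    \item Choose $i \in \{0,1\}$ with $\lambda^i_{t+1} \geq \lambda^{1-i}_{t+1}$.
          Stage $t$ of $B^i$ is a depositing stage with price $r_t$. Stage $t$ of
          $B^{1-i}$ is a spending stage.
    \item Set $\lambda^i_t = (\lambda^i_{t+1} - m_t)^+$ and
          $\lambda^{1-i}_t = \lambda^{1-i}_{t+1} + \Val_t$.
  \end{enumerate}
  Let $R^i$ be the sum of $\gamma_t(G_{t+1})$ over the depositing stages $t$ of
  $B^i$.
\end{mechanism}
\end{framed}

All these choices are made before the sale and depend only on the distributions.
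If $V_t$ has finite support, then (\ref{eq:gamma}) is attained at a point of the
support, because $r + \psi_G(V - r)$ is non-decreasing for $r \in [0, V]$. The
construction then takes polynomially many arithmetic operations.

The counter $\lambda^i_t$ estimates how much extra balance $B^i$ could still
spend from stage $t$ on. The depositing mechanism always holds at least half of
the total $G_{t+1}$. This is enough for the following guarantee.

\begin{lemma}\label{lem:pair}
  $\Rev(B^i) \geq R^i$ for $i = 0, 1$.
\end{lemma}

The proof bounds the future revenue of $B^i$ from below by a function of the
balance whose slope decreases at rate at most $1/G$. For such a function, a
random deposit $Y$ is as good as the sure deposit $\E[Y]$, up to a loss of
$\Var(Y)/(2G)$. The loss does not depend on the balance that earlier stages have
left, so the bound passes through any number of stages.

The same counters certify an upper bound. By construction,
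\begin{align}\label{eq:G}
  G_t \geq G_{t+1} + \Val_t - m_t \geq G_{t+1}.
\end{align}
Posting the bundle price $r_t$ is a stage mechanism, so
$m_t \leq \rho_t(G_{t+1})$ and Lemma \ref{lem:ub} applies. Every stage is a
depositing stage of exactly one of the two BAMs. Hence
\begin{align}\label{eq:main}
  \OPT \leq R^0 + R^1
    + \sum_{t=1}^T \big(\rho_t(G_{t+1}) - \gamma_t(G_{t+1})\big).
\end{align}
It remains to compare $\rho_t$ with $\gamma_t$, which is a single-stage problem.

\subsection{A deterministic BAM that $3$-approximates the optimal revenue}

For $y \leq G$, the loss $y - \psi_G(y) = y^2/(2G)$ is exactly what a uniformly
random price in $[0, G]$ earns from a buyer with value $y$. This observation
leads to the following lemma.

\begin{lemma}\label{lem:one}
  If $k_t = 1$, then $\rho_t(G) \leq \gamma_t(G) + \Rev_t$ for all $G \geq 0$.
\end{lemma}

\begin{theorem}\label{thm:one}
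  With one item per stage,
  \begin{align*}
    \OPT \leq \Rev(B^0) + \Rev(B^1) + \Stat \leq 2\,\DET + \Stat.
  \end{align*}
  In particular, one of $B^0$, $B^1$ and the static monopoly-price mechanism is a
  deterministic BAM with revenue at least $\OPT/3$.
\end{theorem}

\begin{proof}
  By (\ref{eq:main}) and Lemma \ref{lem:one}, $\OPT \leq R^0 + R^1 + \Stat$. By
  Lemma \ref{lem:pair}, $B^0$ and $B^1$ earn at least $R^0$ and $R^1$. Monopoly
  prices earn $\Stat$. Choose the mechanism that corresponds to the largest of
  these three numbers.
\end{proof}

\subsection{Several items per stage}

With several items, a stage mechanism need not be a mixture of posted prices, and
its payments may far exceed $\BRev_t$. To recover the quadratic loss while keeping
the large payments, we add to its menu a random surcharge that decreases with the
price. As in the discounting argument attributed to Nisan in \cite{bbhm}, the
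buyer then has no reason to move to a cheaper entry, although he may leave.

\begin{lemma}\label{lem:many}
  For any $k_t$ and all $G \geq 0$,
  $\rho_t(G) \leq \gamma_t(G) + \Rev_t + \frac13 \BRev_t$.
\end{lemma}

\begin{theorem}\label{thm:many}
  With any number of items per stage,
  \begin{align*}
    \OPT \leq \Rev(B^0) + \Rev(B^1) + \Stat + \tfrac13 \Bun.
  \end{align*}
  If $M$ is a deterministic static mechanism with $\Rev(M) \geq \alpha\,\Stat$,
  then one of $B^0$, $B^1$, $M$ and static bundle pricing is a deterministic BAM
  with revenue at least $\frac{3\alpha}{7\alpha + 3}\,\OPT$.
\end{theorem}

\begin{proof}
  By (\ref{eq:main}) and Lemma \ref{lem:many},
  \begin{align*}
    \OPT \leq R^0 + R^1 + \Stat + \tfrac13 \Bun
      \leq \Big(2 + \frac1\alpha + \frac13\Big)
           \max\{R^0, R^1, \Rev(M), \Bun\}.
  \end{align*}
  Both claims now follow from Lemma \ref{lem:pair}.
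\end{proof}

\section{Losing a factor of $2$ is necessary}\label{sec:lb}

A randomized stage can set aside a small allocation probability for spending and
use the rest to collect deposits. We construct a stage at which a deterministic
mechanism must choose between the two. The building block is a truncated equal
revenue distribution, as in the examples of \cite{pppr,mptz}.

Fix $0 < \epsilon \leq 1/10$. For $\ell \geq 1$ and $\mu \geq \epsilon$, let
$\ER(\ell, \mu)$ be the distribution on
$\{0\} \cup [\ell, \ell e^{\mu/\epsilon - 1}]$ with $\Pr[v \geq y] = \epsilon/y$
for all $y$ in that interval. Its mean is $\mu$, it is positive with probability
$\epsilon/\ell$, and no price earns more than $\epsilon$ from it.

\begin{example}\label{ex:hard}
  Let $\beta \in \{0, \frac12\}$. There are three stages with one item each. Let
  $\bar v$ be the largest value of $\ER(1, 1 - \beta)$, and put
  $G = \bar v/\epsilon \geq 10$. Set
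  \begin{align*}
    \F_1 = \ER(G, 1), \qquad \F_3 = \ER(1, G).
  \end{align*}
  Let $\bar v_1$ be the largest value of $\F_1$, and put $\mu = \bar v_1/\epsilon$.
  On $(0, \infty)$, the distribution $\F_2$ is the sum of three measures:
  \begin{itemize}
    \item a {\em low part}, the restriction of $\ER(1, 1 - \beta)$;
    \item an {\em atom} of mass $\beta/G$ at $2G$;
    \item a {\em tail}, the restriction of $\ER(3G, \mu)$.
  \end{itemize}
  Their total mass is less than $1$, and the remaining mass is at $0$.
\end{example}

Deposits from stage $1$ are too large to be spent at stage $3$, so they must be
spent on the tail of stage $2$. This requires that the tail be withheld from a
buyer with no deposit. A deterministic seller can withhold it only by posting a
price that also excludes the low part and the atom.

\begin{theorem}\label{thm:lb}
  In Example \ref{ex:hard}, $\DET \leq 1 + 7\epsilon$ and
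  $2\beta \leq \Stat \leq 2\beta + 4\epsilon$. Moreover, $\OPT \geq 2 - \epsilon$
  if $\beta = 0$, and $\OPT \geq \frac94 - 2\epsilon$ if $\beta = \frac12$.
\end{theorem}

\begin{proof}
  At stage $2$, the price $2G$ earns at least $2\beta$ and no price earns more
  than $2\beta + 2\epsilon$. Each other stage contributes at most $\epsilon$.
  This gives the bounds on $\Stat$.

  \medskip
  {\bf \noindent A randomized BAM.} Let $\langle x^N, p^N \rangle$ be the mixture
  of the price $0$, with weight $1 - \beta$, and the price $2G$, with weight
  $\beta$. Let $u^N$ be its utility function. A low type has
  $u^N(v) = (1 - \beta)v \leq G$. The atom pays $2\beta G$ and has utility
  $2(1-\beta)G \geq G$. Hence
  \begin{align*}
    \E\big[p^N(v_2) + \min\{u^N(v_2), G\}\big]
      \geq (1 - \beta)^2 + \beta(2\beta + 1),
  \end{align*}
  which equals $1$ for $\beta = 0$ and $5/4$ for $\beta = \frac12$. Consider the
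  following mechanism, where $b$ denotes the current balance.
  \begin{itemize}
    \item Stage $1$ gives the item away and deposits $v_1$.
    \item Stage $2$ spends $s = \min\{b, \epsilon \Val_2\}$, allocates with
          probability $(1 - \epsilon)x^N(v_2) + s/\Val_2$, charges
          $(1 - \epsilon)p^N(v_2)$, and deposits $(1 - \epsilon)u^N(v_2)$.
    \item Stage $3$ spends $s = \min\{b, G\}$ and gives the item away with
          probability $s/G$.
  \end{itemize}
  At stages $2$ and $3$, a spend of $s$ raises the expected stage utility by
  exactly $s$, so this is a BAM. Since
  $v_1 \leq \epsilon\mu \leq \epsilon \Val_2$, stage $2$ spends all of $v_1$. The
  revenue is therefore at least
  \begin{align*}
    \E[v_1] + (1 - \epsilon)\E\big[p^N(v_2) + \min\{u^N(v_2), G\}\big].
  \end{align*}
  As $\E[v_1] = 1$, the bounds on $\OPT$ follow.

  \medskip
  {\bf \noindent Deterministic mechanisms.} Fix a deterministic IC and IR
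  mechanism. Each stage mechanism given by Lemma \ref{lem:dec} is then a posted
  price $r \in [0, \infty]$, up to tie-breaking. We go backwards.

  At stage $3$, (\ref{eq:key}) gives $W_3 \leq g_2 + \epsilon$. Also
  $W_3 \leq \Val_3 = G$, so $W_3 \leq \epsilon + \min\{g_2, G\}$.

  At stage $2$, (\ref{eq:key}) and $\min\{a + u, G\} \leq a + \min\{u, G\}$ give
  \begin{align*}
    W_2 - g_1 \leq \epsilon + \E\big[p(v_2) + \min\{u(v_2), G\}\big].
  \end{align*}
  The tail contributes at most $\epsilon + G \cdot \epsilon/(3G) \leq 2\epsilon$
  to this expectation. The low part and the atom together contribute
  \begin{itemize}
    \item at most $(1 - \beta) + (\bar v + G)\beta/G \leq 1 + \epsilon$, if
          $r \leq \bar v$;
    \item at most $2G \cdot \beta/G \leq 1$, if $\bar v < r \leq 2G$;
    \item nothing, if $r > 2G$.
  \end{itemize}
  If $r \leq 2G$, the utility of the tail types gives
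  $g_1 \geq \E[u(v_2)] \geq \mu - r\epsilon/(3G) \geq \mu - \epsilon$. Thus in
  all cases
  \begin{align}\label{eq:W2}
    W_2 \leq g_1 + 3\epsilon + (1 + \epsilon)\,\I[g_1 \geq \mu - \epsilon].
  \end{align}

  At stage $1$, we have $g_1 = a + u(v_1)$ with $u(0) = 0$, and (\ref{eq:key})
  gives $W_1 - g_0 \leq \epsilon + \E[W_2 - a]$. Recall that
  $\Pr[v_1 > 0] = \epsilon/G$. If $a < \mu - \epsilon$, the indicator in
  (\ref{eq:W2}) vanishes when $v_1 = 0$, so
  \begin{align*}
    \E[W_2 - a] \leq \E[u(v_1)] + 3\epsilon + (1 + \epsilon)\epsilon/G
      \leq 1 + 4\epsilon.
  \end{align*}
  Suppose instead that $a \geq \mu - \epsilon$. When $v_1 = 0$, (\ref{eq:W2})
  gives $W_2 - a \leq 1 + 4\epsilon$. When $v_1 > 0$, we use
  $W_2 \leq \Val_2 + \Val_3 \leq \mu + 2 + G$ to get $W_2 - a \leq 2G$. Hence
  $\E[W_2 - a] \leq 1 + 6\epsilon$. In both cases,
  \begin{align}\label{eq:W1}
    W_1 - g_0 \leq 1 + 7\epsilon,
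  \end{align}
  and the left-hand side is the revenue.
\end{proof}

For several items we use the following result of Hart and Nisan \cite{hn}. For
every $\epsilon > 0$, there is a random type $X \in [0,1]^2$ for which the optimal
revenue of a deterministic stage mechanism is less than $\epsilon$ times the
optimal revenue of a stage mechanism.

\begin{theorem}\label{thm:lbmany}
  For every $\alpha \in (0, 1]$ and $\delta > 0$, there is an instance with at
  most two items per stage in which some deterministic static mechanism earns at
  least $\alpha\,\Stat > 0$, and yet
  $\OPT \geq \big(\frac1\alpha + \frac54 - \delta\big)\DET$.
\end{theorem}

\begin{proof}
  Take Example \ref{ex:hard} with $\beta = \frac12$ and small $\epsilon$. This
  settles the case $\alpha = 1$. For $\alpha < 1$, we may assume that
  $R = 1/\alpha - 1 - 4\epsilon > 0$. Scale the Hart--Nisan type $X$ so that its
  optimal revenue is $R$, and let $\eta = \epsilon/(\Val_1 + \Val_2 + \Val_3)$.
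  Add an initial stage $0$, whose type is $X/\eta$ with probability $\eta$ and
  $\Zero$ otherwise. Its optimal revenue is still $R$, and a deterministic stage
  mechanism earns at most $\epsilon R$ from it.

  Now $\Stat \leq R + 1 + 4\epsilon = 1/\alpha$, while the price $2G$ at stage $2$
  earns at least $1$. Selling stage $0$ separately shows that
  $\OPT \geq R + \frac94 - 2\epsilon$.

  By (\ref{eq:key}) at stage $0$, a deterministic mechanism earns at most
  $\epsilon R + \E[W_1(v_0) - a]$, where $a = g_0(\Zero) \geq 0$. The derivation
  of (\ref{eq:W1}) applies after any history, so
  $W_1(\Zero) - a \leq 1 + 7\epsilon$. The event $v_0 \neq \Zero$ contributes at
  most $\eta(\Val_1 + \Val_2 + \Val_3) = \epsilon$. Thus
  $\DET \leq 1 + (8 + R)\epsilon$, and the claim holds for small enough
  $\epsilon$.
\end{proof}

\begin{corollary}\label{cor:tight}
  For one item per stage, the smallest $c_1$ for which some inequality
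  $\OPT \leq c_1 \DET + c_2 \Stat$ holds on all instances is $c_1 = 2$. For
  several items per stage, the smallest possible $c_1$ is again $2$ and the
  smallest possible $c_2$ is $1$. They are attained by the pairs
  $(c_1, c_2) = (2, \frac43)$ and $(\frac73, 1)$, respectively.
\end{corollary}

\begin{proof}
  The inequalities follow from Theorems \ref{thm:one} and \ref{thm:many}, since
  $\Bun \leq \min\{\Stat, \DET\}$. Theorem \ref{thm:lb} with $\beta = 0$ and
  $\epsilon \to 0$ forces $c_1 \geq 2$. A single Hart--Nisan stage has
  $\OPT = \Stat$ and $\DET < \epsilon\,\Stat$, which forces $c_2 \geq 1$.
\end{proof}

We have not determined the worst-case value of $\OPT/\DET$ for one item per stage,
which lies in $[9/4, 3]$. We also do not know whether the pair $(2, 1)$ remains
valid with several items per stage.

\appendix
\section*{APPENDIX}

\section{Omitted proofs}\label{app}

\subsection{Proof of Lemma \ref{lem:dec}}

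\begin{proof}
  Ex-post IR gives $g_t \geq 0$ after every history, so $a \geq 0$. Define
  $x(v) = x_t(h, v)$, $u(v) = g_t(h, v) - a$ and $p(v) = x(v) \cdot v - u(v)$.
  Then $p(\Zero) = 0$.

  Suppose that a buyer of type $v$ reports $v'$ at stage $t$ and is truthful
  afterwards. Since the stages are independent, his expected total utility is
  \begin{align*}
    g_t(h, v') + x(v') \cdot (v - v') = a + x(v') \cdot v - p(v').
  \end{align*}
  By IC this is at most $a + u(v)$, so $\langle x, p \rangle$ is truthful.
  Finally, $g_{t-1}(h) = \E[g_t(h, v_t)] = a + \E[u(v_t)]$ and
  $W_t(h) = \E[p(v_t) + u(v_t) + W_{t+1}(h, v_t)]$. Subtracting gives
  (\ref{eq:key}).
\end{proof}

\subsection{Proof of Lemma \ref{lem:ub}}

\begin{proof}
  Let $U_t = \sum_{\tau \geq t} \rho_\tau(G_{\tau+1})$. Summing the hypothesis
  gives $U_t + G_t \geq \sum_{\tau \geq t} \Val_\tau$. Fix an IC and IR
  mechanism. We show by backward induction that, for every history $h$ of length
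  $t - 1$,
  \begin{align}\label{eq:ubind}
    W_t(h) \leq U_t + \min\{g_{t-1}(h), G_t\}.
  \end{align}
  For $t = T + 1$ this holds because $g_T \geq 0$. For $t \leq T$, we have
  $W_t(h) \leq \sum_{\tau \geq t} \Val_\tau \leq U_t + G_t$. By Lemma
  \ref{lem:dec} and the induction hypothesis, we also have
  \begin{align*}
    W_t(h) - g_{t-1}(h)
      &\leq U_{t+1} + \E\big[p(v_t) + \min\{a + u(v_t), G_{t+1}\}\big] - a \\
      &\leq U_{t+1} + \E\big[p(v_t) + \min\{u(v_t), G_{t+1}\}\big] \leq U_t,
  \end{align*}
  where the second inequality uses $a \geq 0$. This proves (\ref{eq:ubind}). At
  $t = 1$, the revenue is $W_1 - g_0 \leq U_1$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:pair}}

For $G > 0$, let $H_G$ be the one-sided Huber function
\begin{align*}
  H_G(y) = \begin{cases}
    0, & y \leq 0, \\
    y^2/(2G), & 0 \leq y \leq G, \\
    y - G/2, & y \geq G,
  \end{cases}
\end{align*}
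and let $H_0(y) = y^+$. Each $H_G$ is convex, non-decreasing and $1$-Lipschitz,
and it maps $[0, \infty)$ bijectively onto itself. For $\lambda \geq 0$, let
$K \geq 0$ satisfy $H_G(K) = \lambda$, and define the potential
\begin{align*}
  f_{\lambda, G}(b) = H_G(K) - H_G(K - b), \qquad b \geq 0.
\end{align*}

\begin{lemma}\label{lem:pot}
  The potential has the following properties.
  \begin{enumerate}
    \item \label{p:mono} $0 \leq f_{\lambda, G}(b) \leq \min\{b, \lambda\}$, and
          $f_{\lambda, G}(b)$ is non-decreasing in $b$ and in $\lambda$, and
          non-increasing in $G$.
    \item \label{p:spend} For $\mu \geq 0$,
          $\min\{b, \mu\} + f_{\lambda, G}\big((b - \mu)^+\big)
          \geq f_{\lambda + \mu, G}(b)$.
    \item \label{p:dep} If $\lambda \geq G/2$ and $Y \in [0, G]$ is a random
          variable with mean $m$, then
          \begin{align*}
            \E\big[f_{\lambda, G}(b + Y)\big]
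              \geq \E[\psi_G(Y)] + f_{(\lambda - m)^+, G}(b).
          \end{align*}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Property \ref{p:mono}. The bounds and the monotonicity in $b$ are immediate.
  Monotonicity in $\lambda$ follows from the convexity of $H_G$. For
  $y \in [0, \lambda]$, the least $b$ with $f_{\lambda, G}(b) \geq y$ is
  \begin{align*}
    H_G^{-1}(\lambda) - H_G^{-1}(\lambda - y)
      = \int_{\lambda - y}^{\lambda} \max\Big\{1, \sqrt{G/(2z)}\Big\} \,\ud z.
  \end{align*}
  This is non-decreasing in $G$, so the potential is non-increasing in $G$.

  Property \ref{p:spend}. For $b \leq \mu$, the left-hand side is $b$, and
  Property \ref{p:mono} applies. For $b > \mu$, let $K' = H_G^{-1}(\lambda + \mu)$.
  Since $H_G$ is $1$-Lipschitz, $K' \geq K + \mu$. Hence
  \begin{align*}
    f_{\lambda + \mu, G}(b) = \lambda + \mu - H_G(K' - b)
      \leq \mu + \lambda - H_G(K - (b - \mu)) = \mu + f_{\lambda, G}(b - \mu).
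  \end{align*}

  Property \ref{p:dep}. The case $G = 0$ is trivial, so let $G > 0$ and write
  $H = H_G$. Since $H'$ is $(1/G)$-Lipschitz,
  \begin{align}\label{eq:smooth}
    H(y + \delta) \leq H(y) + H'(y)\,\delta + \frac{\delta^2}{2G}
    \qquad \text{for all } y, \delta \in \Real.
  \end{align}
  The assumption $\lambda \geq G/2$ means that $K \geq G$. So $H'(K) = 1$ and
  $K - m \geq 0$. Put $\lambda' = H(K - m)$. The Lipschitz property, and
  (\ref{eq:smooth}) with $y = K$ and $\delta = -m$, give
  \begin{align*}
    (\lambda - m)^+ \leq \lambda' \leq \lambda - m + \frac{m^2}{2G}.
  \end{align*}
  Now apply (\ref{eq:smooth}) with $y = K - m - b$ and $\delta = m - Y$, and take
  expectations:
  \begin{align*}
    \E\big[f_{\lambda, G}(b + Y)\big]
      &\geq \lambda - H(K - m - b) - \frac{\Var(Y)}{2G} \\
      &= f_{\lambda', G}(b) + \lambda - \lambda' - \frac{\Var(Y)}{2G} \\
      &\geq f_{(\lambda - m)^+, G}(b) + m - \frac{m^2 + \Var(Y)}{2G}.
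  \end{align*}
  The last two terms equal $\E[Y - Y^2/(2G)] = \E[\psi_G(Y)]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:pair}]
  Fix $i$ and write $\lambda_t = \lambda^i_t$. Let $S_t(b)$ be the expected
  revenue of $B^i$ from stages $t$ to $T$, given $\bal_t = b$. Let $R_t$ be the
  sum of $\gamma_\tau(G_{\tau+1})$ over the depositing stages $\tau \geq t$ of
  $B^i$. We show by backward induction that
  \begin{align}\label{eq:inv}
    S_t(b) \geq R_t + f_{\lambda_t, G_t}(b) \qquad \text{for all } b \geq 0.
  \end{align}
  Both sides vanish for $t = T + 1$. Let $t \leq T$ and write $G = G_{t+1}$. By
  (\ref{eq:G}) we have $G_t \geq G$, so by Property \ref{p:mono} it suffices to
  show that $S_t(b) \geq R_t + f_{\lambda_t, G}(b)$.

  If $t$ is a spending stage, then $R_t = R_{t+1}$ and
  $\lambda_t = \lambda_{t+1} + \Val_t$. Payments are non-negative, so the
  induction hypothesis and Property \ref{p:spend} give
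  \begin{align*}
    S_t(b) \geq \min\{b, \Val_t\} + R_{t+1}
        + f_{\lambda_{t+1}, G}\big((b - \Val_t)^+\big)
      \geq R_t + f_{\lambda_t, G}(b).
  \end{align*}

  If $t$ is a depositing stage, then $\lambda_{t+1} \geq G/2$ and
  $\lambda_t = (\lambda_{t+1} - m_t)^+$. The deposit is at least
  $Y = \min\{(V_t - r_t)^+, G\}$, which has mean $m_t$. The induction hypothesis
  and Properties \ref{p:mono} and \ref{p:dep} give
  \begin{align*}
    S_t(b) &\geq r_t \Pr[V_t \geq r_t] + R_{t+1}
        + \E\big[f_{\lambda_{t+1}, G}(b + Y)\big] \\
      &\geq r_t \Pr[V_t \geq r_t] + \E[\psi_G(Y)] + R_{t+1}
        + f_{\lambda_t, G}(b)
      = R_t + f_{\lambda_t, G}(b).
  \end{align*}
  This proves (\ref{eq:inv}). Taking $t = 1$ and $b = 0$ yields
  $\Rev(B^i) \geq R^i$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:one}}

\begin{proof}
  Since $\rho_t(0) = \Rev_t$, assume $G > 0$. Let $\xi$ be uniform on $[0,1]$,
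  and let $\langle x, p \rangle$ be a stage mechanism. Then $x$ is non-decreasing
  and $u(v) = \int_0^v x(y) \,\ud y$ \cite{myerson}. The random price
  $r = \inf\{v : x(v) > \xi\}$ satisfies $\Pr[r < v] \leq x(v) \leq \Pr[r \leq v]$.
  Hence $u(v) = \E_r[(v - r)^+]$ and $p(v) \leq \E_r\big[r\,\I[v \geq r]\big]$.
  Moreover,
  \begin{align*}
    \min\{u(v), G\} \leq u(v)\,\I[v \leq G] + G\,\I[v > G].
  \end{align*}
  It therefore suffices to prove, for each fixed $r \in [0, \infty]$, that
  \begin{align*}
    A(r) := r \Pr[v_t \geq r]
      + \E\big[(v_t - r)^+ \I[v_t \leq G] + G\,\I[v_t > G]\big]
      \leq \gamma_t(G) + \Rev_t,
  \end{align*}
  where the first term is $0$ for $r = \infty$.

  If $r \geq G$, then
  $A(r) = r \Pr[v_t \geq r] + G \Pr[v_t > G] \leq 2\Rev_t \leq
  \gamma_t(G) + \Rev_t$.

  If $r < G$, let $\pi(v)$ be the expected payment of a buyer with value $v$ who
  faces the random price $\min\{r + \xi G, G\}$. Then $\E[\pi(v_t)] \leq \Rev_t$.
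  For $r \leq v \leq G$,
  \begin{align*}
    \pi(v) \geq \frac1G \int_0^{v - r} y \,\ud y = (v - r) - \psi_G(v - r).
  \end{align*}
  For $v > G$, the buyer always buys, so
  \begin{align*}
    \pi(v) \geq r + \frac1G \int_0^{G - r} y \,\ud y
      = G - \psi_G(G - r) \geq G - \psi_G(v - r).
  \end{align*}
  Thus, for every $v \geq 0$,
  \begin{align*}
    (v - r)^+ \I[v \leq G] + G\,\I[v > G]
      \leq \psi_G\big((v - r)^+\big) + \pi(v).
  \end{align*}
  Take expectations, add $r \Pr[v_t \geq r]$ to both sides, and use
  (\ref{eq:gamma}).
\end{proof}

\subsection{Proof of Lemma \ref{lem:many}}

\begin{proof}
  The case $G = 0$ is trivial. By scaling, assume $G = 1$, and write
  $\psi = \psi_1$. Fix a stage mechanism $\langle x, p \rangle$, and take as its
  menu the closure of $\{(x(v), p(v)) : v \in \Real_+^{k_t}\}$. No entry of this
  menu gives type $v$ more utility than $u(v)$.

  \medskip
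  {\bf \noindent The surcharge.} For $\xi \in [0,1]$, add the surcharge
  $\sigma(q) = (\xi - q/2)^+$ to every entry of price $q$, and add the option of
  getting nothing for free. Let the buyer choose a best entry, breaking ties
  toward higher prices. Such a choice exists by compactness, since he never pays
  more than $\One \cdot v$. This defines a stage mechanism, so its revenue is at
  most $\Rev_t$.

  The surcharge is non-increasing in $q$, and the new price $q + \sigma(q)$ is
  increasing in $q$. Consider a type with original payment $p$ and utility $u$.
  If $\sigma(p) \leq u$, his original entry is still at least as good as leaving,
  and at least as good as every cheaper entry. He then pays at least
  $p + \sigma(p)$. Averaging over a uniform $\xi$, we obtain
  \begin{align}\label{eq:Pi}
    \E\big[\Pi(p(v_t), u(v_t))\big] \leq \Rev_t, \qquad \text{where }
    \Pi(p, u) = \E_\xi\big[(p + \sigma(p))\,\I[\sigma(p) \leq u]\big].
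  \end{align}
  For $p \geq 2$, we have $\Pi(p, u) = p$. For $p \leq 2$, the surcharge is $0$
  with probability $p/2$ and has density $1$ on $(0, 1 - p/2]$. With
  $u' = \min\{u, 1 - p/2\}$, this gives
  \begin{align*}
    \Pi(p, u) = \frac{p^2}2 + \int_0^{u'} (p + y) \,\ud y = \frac{(p + u')^2}2.
  \end{align*}

  \medskip
  {\bf \noindent A pointwise inequality.} We claim that, whenever $p, u \geq 0$
  and $V \geq p + u$,
  \begin{align}\label{eq:point}
    p + \min\{u, 1\}
      \leq \Pi(p, u) + \psi(V) + \psi\Big(\frac{(V - 1)^+}2\Big).
  \end{align}
  The right-hand side is non-decreasing in $u$ and in $V$, so we may assume
  $u \leq 1$ and $V = p + u$. The left-hand side is then $V$. There are three
  cases.
  \begin{itemize}
    \item If $p \leq 2$ and $u \leq 1 - p/2$, then
          $V - \Pi(p, u) = V - V^2/2 \leq \psi(V)$.
    \item If $p \leq 2$ and $u > 1 - p/2$, put $z = V - 1$. Then
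          $0 < z \leq p \leq 2$ and $\psi(V) = 1/2$, so
          \begin{align*}
            V - \Pi(p, u) - \psi(V) = z - \frac p2 - \frac{p^2}8
              \leq \frac z2 - \frac{z^2}8 = \psi(z/2).
          \end{align*}
    \item If $p > 2$, then $V - 1 \geq 1 + u$ and $\psi(V) = 1/2$, so
          \begin{align*}
            V - \Pi(p, u) - \psi(V) = u - \frac12
              \leq \frac12 - \frac{(1 - u)^2}8
              = \psi\Big(\frac{1 + u}2\Big) \leq \psi\Big(\frac{V - 1}2\Big).
          \end{align*}
  \end{itemize}

  \medskip
  {\bf \noindent Taking expectations.} Apply (\ref{eq:point}) with $p = p(v_t)$,
  $u = u(v_t)$ and $V = V_t$. The first term on the right has expectation at most
  $\Rev_t$, by (\ref{eq:Pi}). The second has expectation at most $\gamma_t(1)$,
  by taking $r = 0$ in (\ref{eq:gamma}). For the third, we use
  $\Pr[V_t > y] \leq \BRev_t/y$:
  \begin{align*}
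    \E\Big[\psi\Big(\frac{(V_t - 1)^+}2\Big)\Big]
      = \int_1^3 \frac{3 - y}4 \Pr[V_t > y] \,\ud y
      \leq \Big(\frac34 \ln 3 - \frac12\Big) \BRev_t
      \leq \frac13 \BRev_t.
  \end{align*}
  Taking the supremum over stage mechanisms completes the proof.
\end{proof}

\end{document}
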